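\documentclass[journal]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\eql}[1]{\overset{(#1)}{=}}
\newcommand{\leql}[1]{\overset{(#1)}{\leq}}
\newcommand{\ER}{Erd\H{o}s-R\'{e}nyi }
\DeclareMathOperator{\emb}{emb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Computational anonymity for sparse \ER graphs at vanishing distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
  We study how many edges of a sparse \ER graph must be changed before it can be published anonymously.
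  When edges are perturbed independently, polynomial-time algorithms recover the vertex names at any correlation above about $0.58$.
  We give a mechanism that changes a vanishing fraction of the edges and defeats every attack of low rank, even if the attacker holds the original graph.
  These attacks include low-degree polynomials and short vertex signatures.
  We also determine the tradeoff up to a constant in the exponent.
  At polylogarithmic average degree $d \geq (\log n)^3$, changing a small fraction $\eps$ of the edges can force an attack to have complexity $n^{\Omega(\eps/\log d)}$, and no mechanism can force more than $n^{\mathcal{O}(\eps/\log d)}$.
\end{abstract}

A network that is published without its vertex names can be deanonymized by aligning it with a second network whose names are known \cite{narayanan}.
A publisher can respond by perturbing the edges, and would like to know how little perturbation is enough.

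Cullina and Kiyavash found the information-theoretic threshold for exact alignment of correlated \ER graphs \cite{cullina}, and thresholds for partial alignment followed \cite{wxy,dingdu}.
These results leave the publisher very little room.
In a sparse graph, an unbounded attacker identifies a constant fraction of the vertices once a constant number of edges per vertex survive.
Any protection for a useful release must therefore be computational.
Here too the known results are discouraging.
Under independent edge noise, polynomial-time algorithms succeed whenever the edge correlation exceeds $\sqrt{\alpha} \approx 0.58$, where $\alpha$ is Otter's tree-counting constant \cite{chandeliers,gms}.
Evidence of hardness, in the form of lower bounds for low-degree polynomials, is available only below this value \cite{ddl,li}.

In this paper, we show that this barrier can be moved from $\sqrt{\alpha}$ to $1 - o(1)$ by choosing the noise differently.
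We construct two \ER graphs that share almost all of their edges, such that after one is relabeled, no statistic of low rank can identify a vertex.
A converse shows that the rank that we can defeat has the right order in the exponent.
Both results are unconditional.
The first concerns a restricted class of attacks, and we do not prove hardness for all polynomial-time algorithms.

\section{Model}
\subsection{The anonymization problem}
Let $G_a \sim ER(n,p)$ have vertex set $[n] = \{0,\ldots,n-1\}$ and let $d = np$.
A \emph{mechanism} is a randomized map that takes $G_a$ to a graph $G_r$ on $[n]$.
It has \emph{distortion} $\eps$ if
\[
  \Delta(G_a,G_r) \leq \eps\, |E(G_a)|
\]
with probability $1-o(1)$, where $\Delta$ is the size of the symmetric difference of the edge sets.
The published graph $G_c$ is $G_r$ with its vertices renamed by an independent uniformly random permutation $\Pi$.

The attacker sees $G_c$ and some side information $Y$.
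We require only that, given $G_a$, the variable $Y$ is independent of $\Pi$ and of the randomness of the mechanism.
Thus $Y$ can be a graph $G_b$ correlated with $G_a$, as in \cite{cullina}, or it can be $G_a$ itself.

Let $U$ be an independent uniformly random vertex and let $V = \Pi(U)$ be its published name.
Let $P$ be the distribution of $(Y,U,G_c,V)$.
Let $Q$ be the product of the distributions of $(Y,U)$ and $(G_c,V)$.
To \emph{identify} a vertex is to find $U$ from $(Y,G_c,V)$.
To \emph{link} the release to its source is to distinguish $P$ from $Q$.

\subsection{Attacks of low rank}
\begin{definition}
  A statistic $f(y,u,g,v)$ has \emph{complexity} at most $k$ if
  \[
    f(y,u,g,v) = \sum_{i=1}^{R} a_i(y,u)\, b_i(g,v)
  \]
  for some real functions $a_i$, $b_i$ and some $R \leq 2^k$.
\end{definition}
There is no limit on the cost of computing $a_i$ or $b_i$.
We have three examples in mind.
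\begin{itemize}
\item A polynomial of degree $r$ in the edge indicators of $g$, whose coefficients are arbitrary functions of $(y,u,v)$, has complexity at most $(2r+1)\log_2 n$.
  The subgraph-counting scores of \cite{chandeliers,trees} are of this kind.
\item An inner product of vertex features of dimension $2^k$, computed separately from $(y,u)$ and from $(g,v)$, has complexity at most $k$.
\item Suppose that one party knows $(y,u)$, another knows $(g,v)$, and they exchange at most $k$ bits.
  The indicator that the first party accepts has complexity at most $k$, with one term for each transcript.
  This covers every use of a $k$-bit signature of the vertex $v$, and of any list of invariants of $g$ of total length $k$.
\end{itemize}

\subsection{Results}
Throughout, $C$ denotes an absolute constant whose value may change from one statement to the next.
Our main theorem provides the mechanism.
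\newcommand{\thmmain}{%
  Let $\eps = \eps(n) \in (0,1)$ satisfy
  \[
    \eps \sqrt{d} \to \infty, \qquad \frac{\eps \log n}{\log d} \to \infty,
  \]
  and let $k = \eps\, n^{\eps/(200 \log d)}$.
  There is a polynomial-time mechanism with distortion $\eps$ and $G_r \sim ER(n,p)$ that has the following property for all large $n$.
  There is an event $\mcG$ of probability at least $1 - 2/n$ such that, for all side information $Y$ and all $f$ of complexity at most $k$,
  \[
    \big|\E_P[f \one_{\mcG}]\big| \leq e^{C/\eps} \sqrt{\E_Q[f^2]} .
  \]
}
\begin{theorem}
  \label{thm:main}
  \thmmain
\end{theorem}
For example, if $d$ lies between $\log n$ and a fixed power of $\log n$, then $\eps = (\log n)^{-1/3}$ is allowed and $k$ exceeds every power of $\log n$.

\begin{corollary}
  \label{cor:attacks}
  The mechanism of Theorem~\ref{thm:main} has the following properties.
  \begin{enumerate}
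  \item An attacker who knows $Y$ and exchanges at most $k$ bits with a party who knows $(G_c,V)$ identifies $U$ with probability at most $n^{-1/2+o(1)}$.
  \item A $k$-bit protocol that accepts with probability $q$ under $Q$ accepts with probability at most $e^{C/\eps}\sqrt{q} + 2/n$ under $P$.
  \item If $\eps$ is fixed, no polynomial $f$ of degree at most $k/(3\log_2 n)$ in $G_c$ strongly separates $P$ from $Q$.
    That is, no such $f$ has both variances equal to $o((\E_P f - \E_Q f)^2)$.
  \end{enumerate}
\end{corollary}

The converse applies to every mechanism.
\newcommand{\thmconverse}{%
  Fix $0 < \eps \leq 1/100$, let $d \geq (\log n)^3$ and $\log d = o(\sqrt{\log n})$, and let $k = n^{42\eps/\log d}$.
  There is a randomized message of at most $k$ bits, computed from $G_c$, and a test on this message and $G_a$, running in time $e^{k}$, with the following property.
  For every mechanism with distortion $\eps$, the test accepts with probability $1-o(1)$ under $P$ and with probability $o(1)$ under $Q$.
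}
\begin{theorem}[Converse bound]
  \label{thm:converse}
  \thmconverse
\end{theorem}
In the regime of Theorem~\ref{thm:converse}, the number of bits $k^*$ needed to link the best release to $G_a$ therefore satisfies
\[
  \log k^* = \Theta\left(\frac{\eps \log n}{\log d}\right).
\]

The protection is purely computational, as the next statement shows.
Its proof is in Appendix~\ref{app:search}.
\begin{proposition}
  \label{prop:search}
  Let $d \to \infty$ and $d = n^{o(1)}$.
  For every mechanism with distortion $\eps$, with probability $1-o(1)$, every alignment of $G_c$ with $G_a$ that minimizes $\Delta$ is correct on $(1-\eps-o(1))n$ vertices.
  Two independent $ER(n,p)$ graphs have, with probability $1-o(1)$, fewer than $2n$ common edges under every alignment.
\end{proposition}

With $Y = G_a$, the two graphs are independent $ER(n,p)$ graphs under $Q$ and are nearly isomorphic under $P$.
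So two kinds of algorithm would distinguish $P$ from $Q$: one that aligns sparse graphs under an $\eps$ fraction of adversarial edits, and one that certifies that two independent sparse random graphs are not $\eps$-close to isomorphic.
Corollary~\ref{cor:attacks} is low-degree evidence that neither task is tractable for any fixed $\eps > 0$.

Theorem~\ref{thm:main} is derived from a result about random regular graphs, Theorem~\ref{thm:regular} in Section~\ref{section:ach-regular}.
For a fixed degree and any fixed rate of switching noise, that result defeats attacks of complexity $n^{\Omega(1)}$.

\section{Preliminaries}
\subsection{Notation}
Capital letters denote random objects where this is convenient, and logarithms are natural.
Multigraphs may have loops, and a loop adds two to the degree of its vertex.
The \emph{excess} of a multigraph is its number of edges minus its number of vertices.

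We write $\sigma_1(S) \geq \sigma_2(S) \geq \cdots$ for the singular values of an operator $S$, padded with zeros.
We use two standard facts \cite{horn}.
If $S'$ has rank at most $r$, then
\begin{equation}
  \sigma_{r+1}(S) \leq \|S - S'\|. \label{approx}
\end{equation}
If $\|K\| \leq 1$ and $b_1,\ldots,b_R$ are orthonormal, then
\begin{equation}
  \sum_{i=1}^R \|S K b_i\|^2 \leq \sum_{i=1}^R \sigma_i(S)^2. \label{kyfan}
\end{equation}

\subsection{Words and multigraphs}
A \emph{word} is a sequence $x \in [n]^N$ with $N$ even.
Its positions are grouped into \emph{slots} $\{2i,2i+1\}$.
The multigraph $H(x)$ on $[n]$ has one edge $\{x_{2i},x_{2i+1}\}$ for each slot.
The \emph{simple graph} of $x$ is obtained from $H(x)$ by deleting loops and merging parallel edges.
The number of times that a letter appears in $x$ is its degree in $H(x)$.

A \emph{Poisson word} has length $2M$ and i.i.d.\ uniform letters, where $M$ is Poisson with mean $\lambda n^2/2$ and $\lambda = -\log(1-p)$.
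The multiplicities of its edges are independent Poisson variables, with mean $\lambda$ for each pair of distinct vertices and mean $\lambda/2$ for each loop.
Its simple graph is therefore distributed as $ER(n,p)$.
Given the simple graph, we can sample the word by drawing the multiplicities from their conditional distributions and then ordering and orienting the edges at random.

We use two operations on words.
To \emph{resize} a word to a given length, truncate it or append i.i.d.\ uniform letters.
To \emph{refit} a word to a degree sequence with the same total, erase a uniformly random set of surplus occurrences of each letter that appears too often.
Then write the missing letters into the erased positions in uniformly random order.

\begin{lemma}
  \label{lemma:refit}
  Suppose that the distribution of a word $W$ is invariant under permutations of positions.
  Then refitting $W$ to a fixed degree sequence gives a uniformly random word with that degree sequence.
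  The number of positions changed is half the $\ell_1$ distance between the two degree sequences.
\end{lemma}
\begin{IEEEproof}
  Refitting commutes in distribution with permutations of positions, so the output distribution is invariant.
  The words with a given degree sequence form a single orbit, so it is uniform.
  The changed positions are the surplus occurrences.
\end{IEEEproof}

\subsection{Proof outline}
Under independent noise with correlation $\rho$, the count of each unlabeled graph with $j$ edges supplies a feature whose correlation between the two graphs is $\rho^j$.
There are roughly $\alpha^{-j}$ trees with $j$ edges, so the total signal $\sum_j \alpha^{-j}\rho^{2j}$ diverges when $\rho^2 > \alpha$.
Our mechanism removes the trees from this sum.
It makes the graph regular, applies a few random edge switches, and then restores fresh degree fluctuations.
The analysis has three steps.
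\begin{itemize}
\item Random switches damp functions of degree $j$ in the edges by a factor that is exponential in $j$. This is Lemma~\ref{lemma:spectrum}.
\item On regular graphs, every invariant of low degree is a combination of counts of subgraphs without leaves. This is Lemma~\ref{lemma:leaves}.
\item A typical sparse graph has no small subgraph with large excess, and the remaining leafless graphs are few. This is Lemma~\ref{lemma:dimension}.
\end{itemize}
Together these bound the singular values of the channel from $G_a$ to the unlabeled release.
A statistic of rank $R$ collects no more than the top $R$ of them.
Working with ranks lets us discard atypical graphs without finding an orthogonal basis for the conditioned distribution.

For the converse, the message lists which pairs from a small random set of vertices are joined by walks of a certain length.
So many of these pairs are also joined by disjoint paths in $G_a$ that an independent graph could not contain the same configuration.

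\subsection{Related work}
Mao, Wu, Xu, and Yu showed that tree counts detect correlation when $\rho^2 > \alpha$ \cite{trees}, and that they recover the alignment in polynomial time \cite{chandeliers}.
Ganassali, Massouli\'e, and Semerjian found the same threshold for correlated trees \cite{gms}.
Cheng, Wang, and Ying recently gave a near-quadratic algorithm above it \cite{cheng}.
When $d = n^{\Omega(1)}$, any constant correlation suffices \cite{dingli}.
Our second condition on $\eps$ excludes that regime.

The closest lower bound is due to Ding, Du, and Li \cite{ddl}.
For independent noise with $\rho^2$ bounded below $\alpha$, they rule out polynomials of degree $\exp(o(\min\{\log n/\log d, \sqrt{\log n}\}))$.
Li extended this evidence from detection to recovery \cite{li}.
We borrow from \cite{ddl} the idea of conditioning on the absence of small dense subgraphs.
Our null distribution is the same as theirs, but our coupling is different, and we make no new claim about independent noise.
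Low-degree bounds are widely used as evidence of hardness \cite{kwb}, although they do not imply it in general \cite{bhjk}.

Equalizing degrees \cite{liu} and switching edges \cite{ying} have both been proposed as anonymization heuristics.
We are not aware of an earlier guarantee for them against an attacker who holds the original graph.
Kim and Vu introduced close couplings of \ER graphs with random regular graphs \cite{kimvu}.
The principle that cycles account for the fluctuations of a random regular graph comes from small subgraph conditioning \cite{wormald}.
The use of singular values to limit what two correlated sources can agree on goes back to Witsenhausen \cite{witsenhausen}.

Hiding a structure in order to show that certification is hard is known as quiet planting \cite{bbkmw}.
O'Donnell, Wright, Wu, and Zhou gave evidence that approximate isomorphism is hard for specially constructed graphs \cite{owwz}.
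Our converse is related to the rare-subgraph tests of Barak et al.\ \cite{barak} and to the seeded path tests of Mossel and Xu \cite{mosselxu}, both of which were analyzed for independent noise.

\section{Regular graphs and random switches}
\label{section:regular}
In this section and in Section~\ref{section:ach-regular}, $d \geq 3$ is an integer and $N = nd$ is even.
Let $\mcX$ be the set of words in which every letter appears $d$ times.
If $X$ is uniform on $\mcX$, then $H(X)$ is the configuration model of a random $d$-regular graph.

A \emph{switch} exchanges the letters in two uniformly random distinct positions.
For $\gamma \in (0,1)$, let $X'$ be obtained from $X$ by a Poisson number of independent switches with mean $\gamma N/2$.
Then $X'$ is also uniform on $\mcX$.
On $L^2(\mcX \times [n])$, with the uniform measure, define
\[
  (T\psi)(x,u) = \E[\psi(X',u) \mid X = x].
\]
The second coordinate is called the \emph{root}.

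Three kinds of symmetry preserve the isomorphism class of $(H(x),u)$: permuting the slots, reversing a slot, and renaming the letters in both $x$ and $u$.
Let $\mcI$ be the space of functions that are invariant under all three.

\subsection{The spectrum of the noise}
The group $S_N$ acts on $L^2(\mcX \times [n])$ by permuting positions.
Its irreducible representations are indexed by partitions $\mu = (\mu_1 \geq \mu_2 \geq \cdots)$ of $N$.
Let $\mcV_j$ be the sum of the isotypic components with $N - \mu_1 \leq 2j+1$, and let $P_j$ be the orthogonal projection onto $\mcV_j$.

\begin{lemma}
  \label{lemma:spectrum}
  The operators $T$ and $P_j$ commute and preserve $\mcI$, and
  \[
    \|(I - P_j)T\| \leq e^{-\gamma(j+1)}.
  \]
  Every function in $\mcV_j$ is a linear combination of functions that depend only on the root and on at most $2j+1$ positions.
\end{lemma}
\begin{IEEEproof}
  Both operators come from central elements of the group algebra of $S_N$.
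  So they commute with each other, with all permutations of positions, and with renaming of letters.

  The sum of all transpositions acts on the representation $\mu$ as the scalar
  \[
    c(\mu) = \sum_{i \geq 1} \left( \binom{\mu_i}{2} - (i-1)\mu_i \right)
  \]
  by a formula of Frobenius \cite{diaconis}.
  Since $\mu_i \leq \mu_1$, we have $c(\mu) \leq N(\mu_1-1)/2$.
  Thus $T$ acts as the scalar
  \[
    \exp\left(-\frac{\gamma N}{2}\left(1 - \frac{c(\mu)}{\binom{N}{2}}\right)\right)
    \leq \exp\left(-\frac{\gamma(N-\mu_1)}{2}\right).
  \]
  Outside $\mcV_j$ we have $N - \mu_1 \geq 2j+2$, which gives the norm bound.

  By Young's rule \cite{sagan}, the representation $\mu$ contains a nonzero vector that is fixed by all permutations of some $\mu_1$ positions.
  The translates of this vector span the representation.
  On $\mcX$, the letters outside a set of positions determine the multiset of letters inside it.
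  So each translate depends only on the root and on the other $N-\mu_1$ positions.
\end{IEEEproof}

\subsection{Invariants of regular graphs}
\begin{definition}
  A \emph{pattern} $F$ has a set of vertices, one of which is the root, and a set of arcs.
  Each arc has two ends, and one or both of these are attached to vertices.
  An \emph{embedding} of $F$ in $(x,u)$ maps the vertices injectively to letters and the arcs injectively to slots, and matches the two ends of each arc with the two positions of its slot.
  The root must map to $u$, and the position of each attached end must carry the letter of its vertex.
  Let $\emb(F)(x,u)$ be the number of embeddings.
\end{definition}
A pattern with no unattached ends is a rooted multigraph.
A \emph{core} is a multigraph with minimum degree at least two.
A \emph{rooted core} is a rooted multigraph in which every vertex other than the root has degree at least two.

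\begin{lemma}
  \label{lemma:leaves}
  The space $\mcV_j \cap \mcI$ is contained in the span of the functions $\emb(F)$, where $F$ ranges over rooted cores with at most $j$ edges.
\end{lemma}
\begin{IEEEproof}
  By Lemma~\ref{lemma:spectrum}, a function in $\mcV_j$ is a combination of indicators that specify the root and the letters in at most $2j+1$ positions.
  The average of such an indicator over the three symmetries is a multiple of $\emb(F)$, for a pattern $F$ with at most $2j+1$ attached ends.
  If $F$ is not a rooted core, one of three reductions applies.

  First, suppose that a vertex other than the root has degree zero.
  Deleting it changes $\emb(F)$ by a constant factor.

  Second, suppose that an arc has exactly one attached end, at the vertex $a$.
  Let $F'$ be $F$ without this arc.
  In an embedding of $F'$, the letter of $a$ appears in $d - \deg_{F'}(a)$ positions that are not matched with ends attached to $a$.
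  Each of these lies in an unused slot or is matched with an unattached end.
  Thus
  \[
    (d - \deg_{F'}(a)) \emb(F') = \emb(F) + \sum_{F''} \emb(F''),
  \]
  where $F''$ is obtained from $F'$ by attaching one unattached end to $a$.

  Third, suppose that all ends are attached and that a vertex $a$ other than the root has degree one.
  Let $F'$ be obtained by deleting $a$ and leaving its end unattached.
  In an embedding of $F'$, the letter at this end is new or belongs to a vertex $c$ of $F'$.
  Thus
  \[
    \emb(F') = \emb(F) + \sum_c \emb(F_c),
  \]
  where $F_c$ is obtained from $F'$ by attaching the end to $c$.

  In each case, we have expressed $\emb(F)$ using patterns with a smaller total number of vertices, arcs, and attached ends.
  The number of attached ends never increases.
  So the process terminates in rooted cores with at most $j$ edges.
\end{IEEEproof}

\subsection{Counting cores}
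\begin{lemma}
  \label{lemma:count}
  Up to isomorphism, the number of cores with $j \geq 1$ edges and excess $\xi$ is at most $e^{3\sqrt{j}}(2j)^{9\xi}$.
\end{lemma}
\begin{IEEEproof}
  The excess of a core satisfies $0 \leq \xi \leq j$.
  Consider the components that are not cycles, and suppress their vertices of degree two.
  The result has minimum degree at least three and excess $\xi$, so it has at most $2\xi$ vertices and $3\xi$ edges.
  These components are determined by the endpoints and the original length of each of these edges.
  This gives at most $(4j^3+1)^{3\xi} \leq (2j)^{9\xi}$ possibilities.

  The remaining components are cycles, and their lengths form a partition of a known integer $i \leq j$.
  There are at most $e^{\pi\sqrt{2i/3}} \leq e^{3\sqrt{j}}$ such partitions \cite{apostol}.
\end{IEEEproof}

Define
\begin{equation}
  \delta = \frac{2\log(100d)}{\log n}, \qquad
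  L = \left\lfloor \tfrac{1}{2}\, e^{\gamma/(18\delta)} \right\rfloor - 1. \label{def:L}
\end{equation}
We assume that $L \geq 1$ and that $n$ is large.
These choices give
\begin{equation}
  9\delta\log(2L+2) \leq \frac{\gamma}{2}, \qquad (2L)^9 \leq \sqrt{n}. \label{L-bounds}
\end{equation}
Let $\mcG \subseteq \mcX$ be the set of words $x$ such that, for every $j \leq L$, every subgraph of $H(x)$ with $j$ edges has excess at most $\delta j + 2$.

\begin{lemma}
  \label{lemma:good}
  $P[X \notin \mcG] \leq 2/n$.
\end{lemma}
\begin{IEEEproof}
  Deleting a vertex of degree at most one does not decrease the excess or increase the number of edges.
  So if $X \notin \mcG$, then $H(X)$ contains a core with $j \leq L$ edges and excess $\xi > \delta j + 2$.

  Fix such a core.
  There are at most $n^{j-\xi}$ choices of letters and $N^j$ choices of oriented slots for it.
  The $2j$ positions carry the required letters with probability at most $(d/(N-2j))^{2j} \leq (2/n^2)^j$.
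  So the core appears with probability at most $(2d)^j n^{-\xi}$, and
  \begin{align*}
    P[X \notin \mcG]
    &\leql{a} \sum_{j=1}^{L} \sum_{\xi > \delta j + 2} e^{3\sqrt{j}} (2j)^{9\xi} (2d)^j n^{-\xi}\\
    &\leql{b} \sum_{j \geq 1} (41d)^j \cdot 2 n^{-(\delta j + 2)/2}\\
    &\eql{c} \frac{2}{n} \sum_{j \geq 1} (0.41)^j \leq \frac{2}{n},
  \end{align*}
  where $(a)$ uses Lemma~\ref{lemma:count}, $(b)$ uses \eqref{L-bounds} and $2e^3 \leq 41$, and $(c)$ uses $n^{\delta/2} = 100d$.
\end{IEEEproof}

\begin{lemma}
  \label{lemma:dimension}
  For $0 \leq j \leq L$, the space $\{\one_{\mcG}\psi : \psi \in \mcV_j \cap \mcI\}$ has dimension at most
  \[
    R_j = (2j+2)^{29} \exp\left(3\sqrt{j+1} + \frac{\gamma j}{2}\right).
  \]
\end{lemma}
\begin{IEEEproof}
  By Lemma~\ref{lemma:leaves}, it is enough to count the rooted cores $F$ with $i \leq j$ edges for which $\emb(F)$ does not vanish on $\mcG$.
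  These have excess at most $\delta j + 2$.
  Adding a loop at the root gives a core with $i+1$ edges and excess at most $\delta j + 3$.
  Each such core arises from at most $i+1$ rooted cores.
  By Lemma~\ref{lemma:count}, summed over $i$ and over the excess, the total is at most
  \[
    2 (j+1)^2 e^{3\sqrt{j+1}} (2j+2)^{9\delta j + 27}.
  \]
  By \eqref{L-bounds}, this is at most $R_j$.
\end{IEEEproof}

\section{Achievability theorems}
\subsection{Achievability theorem for regular graphs}
\label{section:ach-regular}
Let $S$ be the operator on $\mcI$ given by $S\psi = \one_{\mcG} \cdot T\psi$.

\begin{lemma}
  \label{lemma:singular}
  If $R \leq e^{2\gamma L}$, then $\sum_{i=1}^R \sigma_i(S)^2 \leq e^{C/\gamma}$.
\end{lemma}
\begin{IEEEproof}
  For $0 \leq j \leq L$, write
  \[
    S = \one_{\mcG} P_j T + \one_{\mcG} (I-P_j) T.
  \]
  On $\mcI$, the first term has rank at most $R_j$ by Lemma~\ref{lemma:dimension}.
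  The second has norm at most $e^{-\gamma(j+1)}$ by Lemma~\ref{lemma:spectrum}.
  From \eqref{approx}, $\sigma_i(S) \leq e^{-\gamma(j+1)}$ for all $i > R_j$.
  Also $\sigma_1(S) \leq 1$.
  Thus
  \begin{align*}
    \sum_{i=1}^R \sigma_i(S)^2
    &\leq \sum_{j=0}^{L} R_j e^{-2\gamma j} + R\, e^{-2\gamma(L+1)}\\
    &\leql{a} C \sum_{j \geq 0} e^{4\sqrt{j+1} - 3\gamma j/2} + 1\\
    &\leql{b} C e^{4/\gamma + 1} \sum_{j \geq 0} e^{-\gamma j/2} + 1,
  \end{align*}
  where $(a)$ uses $(2j+2)^{29} \leq C e^{\sqrt{j+1}}$ and $(b)$ uses $4\sqrt{j+1} \leq 4/\gamma + \gamma(j+1)$.
  The last expression is at most $e^{C/\gamma}$ for a suitable $C$.
\end{IEEEproof}

\begin{theorem}
  \label{thm:regular}
  Let $X$, $X'$, $L$, and $\mcG$ be as in Section~\ref{section:regular}, and let $U$ be an independent uniform root.
  Let $Y'$ be independent of the switches given $(X,U)$.
  Let $Z$ be a random variable whose distribution given $(Y',X,X',U)$ depends only on the isomorphism class of $(H(X'),U)$.
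  If $f = \sum_{i=1}^R a_i(Y') b_i(Z)$ with $R \leq e^{2\gamma L}$, then
  \[
    \big|\E[f \one_{\mcG}(X)]\big| \leq e^{C/\gamma} \sqrt{\E_Q[f^2]},
  \]
  where $Q$ is the product of the distributions of $Y'$ and $Z$.
\end{theorem}
\begin{IEEEproof}
  We may assume that all of the functions are square integrable.
  After a change of basis that does not increase $R$, the $b_i(Z)$ are orthonormal.
  Then $\E_Q[f^2] = \sum_i \E[a_i(Y')^2]$.

  Define $(Kb)(x',u) = \E[b(Z) \mid X' = x', U = u]$.
  The pair $(X',U)$ is uniform, so $\|K\| \leq 1$.
  By the assumption on $Z$, the range of $K$ lies in $\mcI$.
  Therefore
  \begin{align*}
    \big|\E[f \one_{\mcG}(X)]\big|
    &\eql{a} \Big| \sum_i \E\big[a_i(Y') \cdot (SKb_i)(X,U)\big] \Big|\\
    &\leql{b} \sqrt{\E_Q[f^2]} \Big( \sum_i \|SKb_i\|^2 \Big)^{1/2}\\
    &\leql{c} e^{C/\gamma} \sqrt{\E_Q[f^2]}.
  \end{align*}
  In $(a)$ we condition on $(Y',X,U)$, $(b)$ is the Cauchy-Schwarz inequality, and $(c)$ follows from \eqref{kyfan} and Lemma~\ref{lemma:singular}.
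\end{IEEEproof}

\subsection{Achievability theorem for \ER graphs}
We return to $d = np$.
The conditions of Theorem~\ref{thm:main} imply that $d \to \infty$ and $d = n^{o(1)}$.
Let $d_0$ be an even integer nearest to $d$, let $N = nd_0$, and let $\gamma = \eps/5$.
The mechanism is as follows.
\begin{enumerate}
\item Sample a Poisson word conditioned on its simple graph being $G_a$, and resize it to length $N$.
\item Refit it to the degree sequence $(d_0,\ldots,d_0)$. Call the result $X$.
\item Apply a Poisson number of switches with mean $\gamma N/2$. Call the result $X'$.
\item Permute and orient the slots uniformly at random.
\item Refit to the degree sequence of an independent uniform word of length $N$.
\item Resize to the length of an independent Poisson word, and output the simple graph $G_r$.
\end{enumerate}

\begin{lemma}
  \label{lemma:mechanism}
  The word $X$ is uniform among words with all degrees $d_0$, we have $G_r \sim ER(n,p)$, and the mechanism has distortion $\eps$.
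\end{lemma}
\begin{IEEEproof}
  After step 1, the word is uniform on $[n]^N$.
  By Lemma~\ref{lemma:refit}, $X$ is uniform among words with all degrees $d_0$.
  Steps 3 and 4 preserve this distribution.
  By Lemma~\ref{lemma:refit} again, the word after step 5 is uniform on $[n]^N$.
  Step 6 then produces a Poisson word, so $G_r \sim ER(n,p)$.

  Changing one position alters at most two pairs of the simple graph, and adding or removing a slot alters at most one.
  The length of a Poisson word has mean $nd + \mathcal{O}(d^2)$ and standard deviation $\mathcal{O}(\sqrt{nd})$.
  So each resizing affects $\mathcal{O}(n)$ slots in expectation.
  The degree of a letter in a uniform word has mean $d_0$ and variance at most $d_0$.
  So each refitting changes at most $n\sqrt{d_0}/2$ positions in expectation.
  Since $\eps\sqrt{d} \to \infty$, these four steps contribute $o(\eps N)$ to $\Delta(G_a,G_r)$ with probability $1-o(1)$.

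  With probability $1-o(1)$, step 3 changes at most $(1+o(1))\gamma N$ positions and $|E(G_a)| = (1+o(1))N/2$.
  Step 4 does not change the graph.
  Thus $\Delta(G_a,G_r) \leq (4/5 + o(1))\,\eps\,|E(G_a)|$.
\end{IEEEproof}

\newtheorem*{T1}{Theorem~\ref{thm:main}}
\begin{T1}
  \thmmain
\end{T1}
\begin{IEEEproof}
  Lemma~\ref{lemma:mechanism} gives the distortion and the distribution of $G_r$.
  We apply Theorem~\ref{thm:regular} with degree $d_0$, $Y' = (Y,U)$, and $Z = (G_c,V)$.

  Because of step 4, the distribution of $Z$ is unchanged when the slots of $X'$ are permuted or reversed.
  Steps 4 to 6 commute in distribution with renaming of letters, and $\Pi$ is uniform.
  So the distribution of $Z$ is also unchanged when the letters of $(X',U)$ are renamed.
  Hence it depends only on the isomorphism class of $(H(X'),U)$.

  From \eqref{def:L},
  \[
    L \geq \frac{1}{2} \exp\left(\frac{\eps \log n}{180 \log(100 d_0)}\right) - 2.
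  \]
  We have $\log(100d_0) = (1+o(1))\log d$ and $\eps \log n/\log d \to \infty$.
  So $2\gamma L \geq k$ for large $n$, and Theorem~\ref{thm:regular} applies to every $R \leq 2^k$.
  The probability of $\mcG$ comes from Lemma~\ref{lemma:good}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:attacks}]
  For the second claim, apply Theorem~\ref{thm:main} to the indicator of acceptance, which satisfies $\E_Q[f^2] = q$.
  If the protocol is randomized, condition on its coins and use the concavity of the square root.

  For the first claim, let the attacker accept when the guess equals $U$.
  Under $Q$, the vertex $U$ is uniform and independent of $(Y,G_c,V)$, so $q = 1/n$.
  Finally $e^{C/\eps} = n^{o(1)}$, because $\eps\log n \to \infty$.

  For the third claim, normalize $f$ so that $\E_Q f = 0$ and $\E_P f = 1$.
  If both variances tend to zero, then $\E_P[f\one_{\mcG}] \to 1$ and $\E_Q[f^2] \to 0$.
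  This contradicts Theorem~\ref{thm:main}, because $f$ has complexity at most $k$.
\end{IEEEproof}

\section{Proof of Converse}
Assume the conditions of Theorem~\ref{thm:converse}.
Let $D = (1+\eps)d$ and define
\begin{align*}
  \ell &= \left\lfloor \frac{\log n}{\log d + 15\eps} \right\rfloor, &
  \beta &= e^{\eps\ell}, &
  w &= \frac{n d^{\ell}}{2\beta^{12}},\\
  \theta &= \frac{30\ell n}{w}, &
  t &= \theta n, &
  m &= \lceil \ell t \rceil.
\end{align*}
The conditions on $d$ imply that $\ell \to \infty$, $\ell^3 = o(d)$, and $\beta = n^{o(1)}$, and that both $d$ and $\log n$ are $\beta^{o(1)}$.
By the choice of $\ell$,
\begin{equation}
  \beta^{15} \leq \frac{n}{d^{\ell}} \leq \beta^{15+o(1)}, \qquad t = \beta^{27+o(1)}. \label{scales}
\end{equation}

The message is computed as follows.
Trim $G_c$ by repeatedly deleting an edge at a vertex of degree greater than $D$.
Independently make each vertex a \emph{source} with probability $\theta$, a \emph{sink} with probability $\theta$, and neither otherwise.
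Call the sources and sinks \emph{terminals}, and number them consecutively.
The message lists the pairs of a source and a sink that are joined by a walk of length $\ell$ in the trimmed graph.
If there are more than $3t$ terminals or more than $\beta^{14}t$ pairs, the message is empty.

The test accepts if there are $m$ listed pairs and an injection of their terminals into $[n]$ with the following property.
The images of the $m$ pairs are joined in $G_a$ by paths of length $\ell$, whose interiors are disjoint from each other and from the images of the terminals.

We first work under $P$ and use the true vertex names.
Let $G_0$ be the graph of edges that are common to $G_a$ and the trimmed graph, and let $\bar{d}$ be its average degree.
Let $\nu$ be the distribution of the stationary simple random walk $(v_0,\ldots,v_{\ell})$ on $G_0$.
Call a path of length $\ell$ in $G_a$ \emph{ambiguous} if another such path joins the same two vertices.
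Let $\mcP$ be the set of directed paths $\phi$ of length $\ell$ in $G_0$ that are not ambiguous and have $\nu(\phi) \leq 1/w$.

\begin{lemma}
  \label{lemma:paths}
  With probability $1-o(1)$, $\bar{d} \geq (1-4\eps)d$ and $\nu(\mcP) \geq 1/3$.
\end{lemma}
\begin{IEEEproof}
  With probability $1-o(1)$, $G_a$ has maximum degree at most $D$ and average degree $(1+o(1))d$.
  Each deletion during trimming then uses up an end of an edge in $E(G_r) \setminus E(G_a)$, so there are at most $2\eps|E(G_a)|$ deletions.
  Thus $G_0$ has at least $(1-3\eps)|E(G_a)|$ edges, which gives the bound on $\bar{d}$.
  In particular, $D/\bar{d} \leq e^{6\eps} \leq 2$.

  Each $v_i$ equals $v$ with probability $\deg(v)/(n\bar{d})$, where degrees are taken in $G_0$.
  Hence
  \begin{equation}
    \nu[v_i = v] \leq \frac{2}{n}, \qquad \E_{\nu}\left[\frac{1}{\deg(v_i)}\right] \leq \frac{1}{\bar{d}}. \label{stationary}
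  \end{equation}
  A step from $v_i$ returns to an earlier vertex with probability at most $\ell/\deg(v_i)$.
  So the walk fails to be a path with probability at most $\ell^2/\bar{d} = o(1)$.

  The variables $\log(D/\deg(v_i))$ are nonnegative.
  By \eqref{stationary} and Jensen's inequality, each has mean at most $6\eps$.
  By Markov's inequality, with $\nu$-probability at least $1/2$, their sum over $1 \leq i < \ell$ is at most $12\eps\ell$.
  In that case
  \[
    \nu(\phi) = \frac{1}{n\bar{d}} \prod_{i=1}^{\ell-1} \frac{1}{\deg(v_i)} \leq \frac{\beta^{12}}{n\bar{d}D^{\ell-1}} \leq \frac{1}{w}.
  \]

  An ambiguous path has an \emph{ear}: a path with at most $\ell$ edges, none of them on the original path, that meets it exactly at its two ends.
  So the expected number of ambiguous directed paths in $G_a$ is at most
  \[
    n d^{\ell} (\ell+1)^2 \sum_{i=1}^{\ell} \frac{d^i}{n} \leq 2(\ell+1)^2 d^{2\ell}.
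  \]
  With probability $1-o(1)$, there are at most $\beta d^{2\ell}$ of them.
  Those with $\nu(\phi) \leq 1/w$ have total mass at most $2\beta^{13}d^{\ell}/n$, which is $o(1)$ by \eqref{scales}.
  Thus $\nu(\mcP) \geq 1/2 - o(1)$.
\end{IEEEproof}

\begin{lemma}
  \label{lemma:disjoint}
  Suppose that the conclusions of Lemma~\ref{lemma:paths} hold.
  With probability $1-o(1)$ over the terminals, $G_0$ contains $m$ paths of length $\ell$ that join distinct source-sink pairs, and whose interiors are disjoint and contain no terminals.
\end{lemma}
\begin{IEEEproof}
  Give each $\phi \in \mcP$ an independent coin that succeeds with probability $w\nu(\phi)$.
  Call $\phi$ \emph{selected} if it starts at a source, it ends at a sink, and its coin succeeds.
  Paths in $\mcP$ are not ambiguous, so selected paths join distinct pairs.
  Since $\theta^2 w = 30\ell t$, the expected number of selected paths is
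  \[
    \eta = \theta^2 w\, \nu(\mcP) \geq 10\ell t.
  \]

  Condition on $\phi$ being selected.
  Another path $\phi' \in \mcP$ is then selected with probability $\theta^2 w\nu(\phi')$ if it has no endpoint in common with $\phi$.
  It is selected with probability at most $\theta w\nu(\phi')$ if it has the same first vertex or the same last vertex, and otherwise it cannot be selected.
  By \eqref{stationary}, the expected number of selected paths that share an endpoint with $\phi$ is at most $4\theta w/n = 120\ell$.
  So the number of selected paths has variance at most $(1+120\ell)\eta = o(\eta^2)$.

  Call a selected path \emph{spoiled} if one of its interior vertices is a terminal or lies on another selected path.
  Given that $\phi = (v_0,\ldots,v_\ell)$ is selected, we bound the three ways in which this can happen.
  \begin{itemize}
  \item An interior vertex is a terminal with probability at most $2\ell\theta = o(1)$.
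  \item By \eqref{stationary}, the expected number of selected paths that meet the interior of $\phi$ and share no endpoint with it is at most $\theta^2 w \cdot 2\ell(\ell+1)/n = o(1)$.
  \item Let $h(v) = \sum_{i<\ell} \E_{\nu}[\ell/\deg(v_i) \mid v_0 = v]$.
    A walk from $v$ enters a given set of at most $\ell$ other vertices with probability at most $h(v)$.
    So the expected number of selected paths that start at $v_0$ and meet the interior of $\phi$ is at most $60\ell\, h(v_0)$.
    By reversibility, the corresponding number for the last vertex is at most $60\ell\, h(v_\ell)$.
  \end{itemize}
  By \eqref{stationary}, both $h(v_0)$ and $h(v_\ell)$ have $\nu$-mean at most $\ell^2/\bar{d}$.
  Summing over $\phi$, the expected number of spoiled paths is at most
  \[
    \theta^2 w \left(o(1) + \frac{120\ell^3}{\bar{d}}\right) = o(\eta).
  \]
  By the inequalities of Chebyshev and Markov, with probability $1-o(1)$ there are at least $9\ell t \geq m$ selected paths that are not spoiled.
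\end{IEEEproof}

\newtheorem*{T2}{Theorem~\ref{thm:converse}}
\begin{T2}
  \thmconverse
\end{T2}
\begin{IEEEproof}
  By \eqref{scales}, the message has length $\beta^{41+o(1)}$.
  This is at most $k$, because $\beta \leq n^{\eps/\log d}$.
  An exhaustive search over the pairs, the injection, and the paths takes time $\exp(\beta^{27+o(1)}) \leq e^k$.

  The number of terminals is binomial with mean $2t$.
  The expected number of listed pairs is at most $\theta^2 n D^{\ell} \leq 60\ell\beta^{13}t$.
  So with probability $1-o(1)$, neither size limit is exceeded.
  Under $P$, the paths of Lemma~\ref{lemma:disjoint} lie in the trimmed graph, so their pairs are listed.
  They also lie in $G_a$, so the test accepts with probability $1-o(1)$.

  Under $Q$, the graph $G_a$ is independent of the message.
  The $m$ paths sought by the test have $m\ell$ distinct edges.
  By the union bound, the test accepts with probability at most
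  \[
    \binom{\lfloor\beta^{14}t\rfloor}{m} n^{3t} \left(n^{\ell-1}p^{\ell}\right)^m
    \leq \left(3\beta^{14}\, n^{3/\ell}\, \frac{d^{\ell}}{n}\right)^m.
  \]
  We have $n^{3/\ell} \leq d^4 = \beta^{o(1)}$.
  By \eqref{scales}, the base on the right is at most $\beta^{-1+o(1)}$, so the probability is $o(1)$.
\end{IEEEproof}

\appendices
\section{Exhaustive search}
\label{app:search}
\begin{IEEEproof}[Proof of Proposition~\ref{prop:search}]
  A binomial variable with mean at most $d^2$ is at least $2n$ with probability at most $(ed^2/(2n))^{2n} = o(1/n!)$.
  For a fixed alignment of two independent graphs, the number of common edges is such a variable.
  A union bound gives the second claim.

  For the first claim, fix a permutation $\pi$ and let $\tau$ be its action on vertex pairs.
  Color the pairs that are moved by $\tau$ with three colors so that $s$ and $\tau(s)$ always receive different colors.
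  Within one color, the events that both $s$ and $\tau(s)$ are edges of $G_a$ are independent and have probability $p^2$.
  At most $n/2$ pairs are fixed by $\tau$ and contain a vertex moved by $\pi$.
  So with probability $1-o(1)$, every $\pi$ maps at most $7n$ edges with a moved endpoint to edges.

  Also $\sum_v |\deg(v) - d| = o(nd)$ with probability $1-o(1)$.
  If $\pi$ moves $\tilde{n}$ vertices, then at least $\tilde{n}d/2 - o(nd)$ edges have a moved endpoint.
  Thus
  \[
    \Delta(G_a \circ \tau, G_a) \geq \tilde{n}d - o(nd).
  \]
  Now let $\pi$ be the difference between an optimal alignment and the true one.
  Then $\Delta(G_r \circ \tau, G_a) \leq \Delta(G_r,G_a) \leq \eps|E(G_a)|$.
  By the triangle inequality, $\Delta(G_a \circ \tau, G_a) \leq 2\eps|E(G_a)|$, and so $\tilde{n} \leq (\eps + o(1))n$.
\end{IEEEproof}

\begin{thebibliography}{10}

\bibitem{narayanan}
A.~Narayanan and V.~Shmatikov, ``De-anonymizing social networks,'' in \emph{IEEE Symposium on Security and Privacy}, 2009.

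\bibitem{cullina}
D.~Cullina and N.~Kiyavash, ``Exact alignment recovery for correlated Erd\H{o}s-R\'enyi graphs,'' arXiv:1711.06783, 2017.

\bibitem{wxy}
Y.~Wu, J.~Xu, and S.~H. Yu, ``Settling the sharp reconstruction thresholds of random graph matching,'' \emph{IEEE Transactions on Information Theory}, vol.~68, 2022.

\bibitem{dingdu}
J.~Ding and H.~Du, ``Matching recovery threshold for correlated random graphs,'' \emph{Annals of Statistics}, vol.~51, 2023.

\bibitem{chandeliers}
C.~Mao, Y.~Wu, J.~Xu, and S.~H. Yu, ``Random graph matching at Otter's threshold via counting chandeliers,'' in \emph{ACM Symposium on Theory of Computing}, 2023.

\bibitem{gms}
L.~Ganassali, L.~Massouli\'e, and G.~Semerjian, ``Statistical limits of correlation detection in trees,'' \emph{Annals of Applied Probability}, vol.~34, 2024.

\bibitem{ddl}
J.~Ding, H.~Du, and Z.~Li, ``Low-degree hardness of detection for correlated Erd\H{o}s-R\'enyi graphs,'' \emph{Annals of Statistics}; arXiv:2311.15931.

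\bibitem{li}
Z.~Li, ``Algorithmic contiguity from low-degree conjecture and applications in correlated random graphs,'' in \emph{APPROX/RANDOM}, 2025; arXiv:2502.09832.

\bibitem{trees}
C.~Mao, Y.~Wu, J.~Xu, and S.~H. Yu, ``Testing network correlation efficiently via counting trees,'' \emph{Annals of Statistics}, vol.~52, 2024.

\bibitem{horn}
R.~A. Horn and C.~R. Johnson, \emph{Topics in Matrix Analysis}. Cambridge University Press, 1991.

\bibitem{cheng}
J.~Cheng, Z.~Wang, and L.~Ying, ``Near-quadratic error-free graph matching above Otter's threshold via approximate local tree correlation testing,'' arXiv:2611.02281, 2026.

\bibitem{dingli}
J.~Ding and Z.~Li, ``A polynomial-time iterative algorithm for random graph matching with nonvanishing correlation,'' \emph{Mathematics of Operations Research}, 2025.

\bibitem{kwb}
D.~Kunisky, A.~S. Wein, and A.~S. Bandeira, ``Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio,'' arXiv:1907.11636, 2019.

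\bibitem{bhjk}
R.-D. Buhai, J.-T. Hsieh, A.~Jain, and P.~K. Kothari, ``The quasi-polynomial low-degree conjecture is false,'' in \emph{IEEE Symposium on Foundations of Computer Science}, 2025.

\bibitem{liu}
K.~Liu and E.~Terzi, ``Towards identity anonymization on graphs,'' in \emph{ACM SIGMOD}, 2008.

\bibitem{ying}
X.~Ying and X.~Wu, ``Randomizing social networks: A spectrum preserving approach,'' in \emph{SIAM International Conference on Data Mining}, 2008.

\bibitem{kimvu}
J.~H. Kim and V.~H. Vu, ``Sandwiching random graphs: Universality between random graph models,'' \emph{Advances in Mathematics}, vol.~188, 2004.

\bibitem{wormald}
N.~C. Wormald, ``Models of random regular graphs,'' in \emph{Surveys in Combinatorics}. Cambridge University Press, 1999.

\bibitem{witsenhausen}
H.~S. Witsenhausen, ``On sequences of pairs of dependent random variables,'' \emph{SIAM Journal on Applied Mathematics}, vol.~28, 1975.

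\bibitem{bbkmw}
A.~S. Bandeira, J.~Banks, D.~Kunisky, C.~Moore, and A.~S. Wein, ``Spectral planting and the hardness of refuting cuts, colorability, and communities in random graphs,'' in \emph{Conference on Learning Theory}, 2021.

\bibitem{owwz}
R.~O'Donnell, J.~Wright, C.~Wu, and Y.~Zhou, ``Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs,'' in \emph{ACM-SIAM Symposium on Discrete Algorithms}, 2014.

\bibitem{barak}
B.~Barak, C.-N. Chou, Z.~Lei, T.~Schramm, and Y.~Sheng, ``(Nearly) efficient algorithms for the graph matching problem on correlated random graphs,'' in \emph{Advances in Neural Information Processing Systems}, 2019.

\bibitem{mosselxu}
E.~Mossel and J.~Xu, ``Seeded graph matching via large neighborhood statistics,'' \emph{Random Structures \& Algorithms}, vol.~57, 2020.

\bibitem{diaconis}
P.~Diaconis and M.~Shahshahani, ``Generating a random permutation with random transpositions,'' \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, vol.~57, 1981.

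\bibitem{sagan}
B.~E. Sagan, \emph{The Symmetric Group}, 2nd~ed. Springer, 2001.

\bibitem{apostol}
T.~M. Apostol, \emph{Introduction to Analytic Number Theory}. Springer, 1976.

\end{thebibliography}

\end{document}
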